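\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fix}{fix}
\newcommand{\ol}{\overline}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Large Chebotarev invariant]{A short proof of the structure theorem for groups with large Chebotarev invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chebotarev invariant $C(G)$ of a finite group $G$ is the average number of random elements that must be drawn in order to generate $G$ invariably. Lucchini and Tracey proved that if $C(G)>\alpha\sqrt{|G|}$, then $G$ has a large affine quotient of a very restricted shape. We give a short proof of their theorem which uses neither crowns, nor cohomology, nor the classification of the finite simple groups. It also gives a sharper conclusion: if $|G|$ is large in terms of $\alpha$, then $G$ has a normal subgroup of order at most $\alpha^{-2}$ whose quotient is a Frobenius subgroup of $A\Gamma L_1(q)$. The bound $C(G)\le(1+o(1))\sqrt{|G|}$ is not assumed, and follows from the argument.
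\end{abstract}
\maketitle

\section{Introduction}
Elements $g_1,\ldots,g_r$ of a finite group $G$ \emph{invariably generate} $G$ if they still generate $G$ after each of them is replaced by an arbitrary conjugate \cite{dixon}. Draw independent, uniformly distributed elements of $G$, and stop as soon as those drawn invariably generate $G$. The expected number of draws is the \emph{Chebotarev invariant} $C(G)$.

This invariant was studied by Kowalski and Zywina \cite{KZ}, who found that $C(G)\sim\sqrt{|G|}$ for the groups $G=\F_q\rtimes\F_q^{\times}$, and asked whether $C(G)=O(\sqrt{|G|})$ in general. Kantor, Lubotzky and Shalev \cite{KLS} obtained the bound $O(\sqrt{|G|\log|G|})$. Lucchini \cite{AL} removed the logarithm, and Lucchini and Tracey \cite{LT1} improved the bound to $(1+o(1))\sqrt{|G|}$. In \cite{LT2} they went on to describe the groups for which $C(G)$ has this order of magnitude. Their proof is an induction on crowns. It relies on the bounds of \cite{AL,LT1}, on the structure theory of primitive linear groups, and on estimates for first cohomology which depend on the classification of the finite simple groups.

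The purpose of this note is to give a direct proof. The first assertion below is \cite[Theorem 1]{LT2}, and the second is a refinement which comes out of our argument.

\begin{thm}\label{main}
For every $\alpha>0$ there are positive constants $\beta_\alpha$, $\gamma_\alpha$, $\delta_\alpha$ and $k_\alpha$ such that each finite group $G$ with $C(G)>\alpha\sqrt{|G|}$ has a factor group $\ol G$ satisfying
\begin{enumerate}[(i)]
\item $\ol G\cong V\rtimes H$, where $V\cong\F_q^k$ and $H\le\Gamma L_1(q)\wr\Sym(k)$ for some prime power $q$ and some $k\le k_\alpha$;
\item $|\ol G|\ge\delta_\alpha\sqrt{|G|}$; and
\item $\beta_\alpha|V|\le|H|\le\gamma_\alpha|V|$.
\end{enumerate}
Moreover, if $|G|$ is sufficiently large in terms of $\alpha$, then we may take $k=1$ and $H$ semiregular on $V\setminus\{0\}$, with
\begin{equation}\label{sharp}
\frac{|G|}{|\ol G|}\cdot\frac{q-1}{|H|}\le\frac1{\alpha^2}.
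\end{equation}
\end{thm}

For groups of bounded order the statement has to allow $\ol G=1$ and $k=0$, as one sees by taking $G=\mathrm{Alt}(5)$ and $\alpha=1/4$. Both factors on the left of \eqref{sharp} are positive integers. Thus the case $\alpha>1$ recovers the bound $C(G)\le(1+o(1))\sqrt{|G|}$, while the case $\alpha>1/\sqrt2$ shows that a large group with $C(G)>\alpha\sqrt{|G|}$ is sharply $2$-transitive.

Our strategy is that of \cite[Section 4]{KLS}: a union bound disposes of the maximal subgroups with many derangements, and the others are handled together by means of a common set of derangements. The new step, in Section \ref{few}, is a centraliser argument showing that a maximal subgroup with few derangements gives rise to a Frobenius quotient. Results of this type go back to Cameron and Cohen \cite{CC}. The closest is due to Garzoni \cite[Theorem 1.4]{Gar}, who used the classification to prove that a transitive group of large degree $n$ is either a primitive Frobenius subgroup of $A\Gamma L_1(n)$, or has derangements in proportion at least $1/(60\sqrt n)$. We do not use that theorem; Propositions \ref{frob} and \ref{semilinear} form a weaker but much easier substitute for it. Section \ref{large} treats Frobenius groups with a large complement, by a standard argument in the spirit of Zassenhaus' work on near-fields \cite{Zas}. Beyond elementary group theory, the classical facts about Frobenius groups recalled there are all that we quote. Theorem \ref{main} is proved in Section \ref{proof}.

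Throughout, groups are finite and logarithms are to the base $2$. We use twice the fact that a group of order $s$ is generated by at most $\log s$ elements.

\section{Maximal subgroups with few derangements}\label{few}
For a maximal subgroup $M$ of $G$, put
$$\Delta(M):=G\setminus\bigcup_{g\in G}M^g\qquad\text{and}\qquad\rho(M):=\frac{|\Delta(M)|}{|G|}.$$
Thus $\Delta(M)$ is the set of \emph{derangements}, or elements without fixed points, in the action of $G$ on the right cosets of $M$. It is non-empty, since a finite group is not the union of the conjugates of a proper subgroup.

We will bound $\rho(M)$ in terms of the set of elements of $M$ which fix a second coset. For affine groups this is the set $H^{\ast}$ of \cite{LT2}, and inequality \eqref{count} below appears in that case in \cite[Section 3]{Gar}.

\begin{prop}\label{frob}
Let $G$ be a group of order $N$, and let $M$ be a maximal subgroup of $G$ with core $K$. Suppose that $t\ge1$ is a real number such that
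$$4\rho(M)^2N\le t\qquad\text{and}\qquad t^{5+4\log t}<N.$$
Then $M\cap M^g=K$ for all $g\in G\setminus M$, and
$$|K|\le t<\sqrt{N/t}\le\min\{|M|,|G:M|\}.$$
\end{prop}

\begin{proof}
Write $m=|M|$, $n=|G:M|$ and $\rho=\rho(M)$, and set
$$D:=\bigcup_{g\in G\setminus M}(M\cap M^g),\qquad d:=|D|.$$
The second hypothesis on $t$ can be rewritten as
\begin{equation}\label{hyp}
t^{2(1+\log t)}<\sqrt{N/t}.
\end{equation}

We show first that $D$ is small. Let $\fix(x)$ be the number of cosets of $M$ fixed by $x$, so that $D=\{x\in M:\fix(x)\ge2\}$. An element $x\notin\Delta(M)$ lies in the stabilisers of exactly $\fix(x)$ of the $n$ cosets, and these stabilisers are conjugate to $M$. Hence
$$(1-\rho)N=n\sum_{x\in M}\frac1{\fix(x)}\le n\left(m-\frac d2\right),$$
that is,
\begin{equation}\label{count}
d\le2\rho m.
\end{equation}
On the other hand, $d\ge|M\cap M^g|\ge m^2/N=m/n$ for any $g\notin M$. Therefore
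\begin{equation}\label{small}
d^2\le4\rho^2m^2\le t\,\frac mn\le td.
\end{equation}
It follows that $d\le t$ and $1/t\le m/n\le t$. Since $mn=N$, both $m$ and $n$ are at least $\sqrt{N/t}$. As $K\subseteq D$, this and \eqref{hyp} prove the inequalities in the statement.

Next, we show that the elements of $D$ have large centralisers. Let $x\in M\cap M^g$, with $g\notin M$. The set $D$ is invariant under conjugation by $M$, and contains both $x$ and $x^{g^{-1}}$. So $C_M(x)$ and $C_{M^g}(x)$ each have order at least $m/d$. Their intersection lies in $D$, whence $|C_G(x)|\ge|C_M(x)C_{M^g}(x)|\ge m^2/d^3$. By \eqref{small},
\begin{equation}\label{cent}
|G:C_G(x)|\le d\cdot\frac{d^2n}{m}\le dt\le t^2\qquad\text{for all }x\in D.
\end{equation}

Finally, let $L$ have the largest order among the subgroups $M\cap M^g$ with $g\notin M$, and let $y\in D$. Since $L\subseteq D$ and $d\le t$, the group $\langle L,y\rangle$ is generated by at most $1+\log t$ elements of $D$. By \eqref{cent} and \eqref{hyp}, its centraliser in $G$ has index less than $n$, and so contains an element $h\notin M$. Then $\langle L,y\rangle\le M\cap M^h$, and the choice of $L$ forces $y\in L$. Thus $D=L$. This subgroup is normalised by $M$ and centralised by $h$, so it is normal in $\langle M,h\rangle=G$. Hence $D\subseteq K$, and the result follows.
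\end{proof}

\section{Primitive Frobenius groups with a large complement}\label{large}
A transitive permutation group $P$ is a \emph{Frobenius group} if a point stabiliser $H$ is non-trivial, but only the identity fixes two points. We call $H$ a \emph{complement}. The following classical theorem may be found in \cite[Section 17 and Theorems 18.2 and 18.6]{Pas}.

\begin{thm}\label{classical}
Let $P$ be a Frobenius group with complement $H$.
\begin{enumerate}[(i)]
\item \textup{(Frobenius, Thompson)} The derangements of $P$, together with the identity, form a regular normal subgroup $V$, the \emph{kernel}, and $V$ is nilpotent.
\item \textup{(Zassenhaus)} $H$ has a normal subgroup $Z$ of index at most $240$ whose Sylow subgroups are all cyclic.
\end{enumerate}
\end{thm}

To be precise about (ii): if $H$ is soluble, then $Z$ can be chosen with $H/Z$ isomorphic to a subgroup of $\Sym(4)$. Otherwise $H$ has a subgroup $SL_2(5)\times Z$ of index at most $2$, in which $Z$ has order prime to $30$ and is therefore characteristic.

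\begin{prop}\label{semilinear}
Let $P=V\rtimes H$ be a primitive Frobenius group with kernel $V$ of order $q$ and complement $H$.
\begin{enumerate}[(i)]
\item $V$ is elementary abelian, and is the only minimal normal subgroup of $P$. Also, $H$ acts semiregularly on the non-zero vectors of $V$, so $|H|$ divides $q-1$.
\item If $|H|>240\sqrt q\log q$, then $V$ can be identified with $\F_q$ in such a way that $H\le\Gamma L_1(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Non-trivial normal subgroups of a primitive group are transitive, so the regular subgroup $V$ is minimal normal. Being nilpotent, it is elementary abelian, say of order $q=p^f$. The action of $H$ on $V$ by conjugation is equivalent to its action on points, and so is semiregular on the non-zero vectors. In particular $C_P(V)=V$, which rules out a second minimal normal subgroup. This proves (i).

For (ii), take $Z$ as in Theorem \ref{classical}, and let $A$ be its Fitting subgroup. Then $A$ is normal in $H$. It is nilpotent with cyclic Sylow subgroups, so $A=\langle a\rangle$ is cyclic. Groups with cyclic Sylow subgroups are soluble, so $C_Z(A)=A$.

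Let $\lambda\in\ol{\F}_p$ be an eigenvalue of $a$ on $V$. No non-identity power of $a$ has eigenvalue $1$, so $\lambda$ has order $|A|$. If $a^j$ is conjugate to $a$, then $\lambda^j$ is again an eigenvalue of $a$. As $a$ has at most $f$ eigenvalues, it has at most $f$ conjugates in $Z$. Thus $|Z:A|\le f\le\log q$, and
$$|A|\ge\frac{|H|}{240\log q}>\sqrt q.$$
Now $|A|$ divides $q-1$, so $\F_p(\lambda)$ is a subfield of $\F_q$. It has more than $\sqrt q$ elements, so it equals $\F_q$. Hence the characteristic polynomial of $a$ is irreducible, and $F:=\F_p[a]\subseteq\End(V)$ is a field of order $q$ over which $V$ has dimension one. Since $H$ normalises $A$, it acts on $F$ by field automorphisms, and so acts $F$-semilinearly on $V$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}
Let $G$ be a group of order $N>1$, put $\ell:=\log N$, and let $g_1,g_2,\ldots$ be independent uniform elements of $G$. For a maximal subgroup $M$, let $\tau_M$ be the least $i$ with $g_i\in\Delta(M)$. This is a geometric random variable with mean $1/\rho(M)$. The elements $g_1,\ldots,g_r$ fail to generate $G$ invariably precisely when some maximal subgroup contains a conjugate of each of them. Therefore
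\begin{equation}\label{max}
C(G)=\E\Big(\max_M\tau_M\Big).
\end{equation}
Our first lemma is the union bound. A maximum over the empty set is taken to be $0$.

\begin{lemma}\label{union}
Let $\eta>0$, and let $T$ be the maximum of $\tau_M$ over the maximal subgroups $M$ with $\rho(M)\ge\eta$. Then $\E(T)\le1+(\ell^2+1)/\eta$.
\end{lemma}

\begin{proof}
Every subgroup of $G$ is generated by at most $\ell$ elements, so $G$ has at most $N^\ell\le\exp(\ell^2)$ subgroups. Hence $\Pr(T>r)\le\min\{1,\exp(\ell^2-\eta r)\}$ for each integer $r\ge0$. Summing over $r$ gives
\[
\E(T)\le1+\int_0^\infty\min\{1,\exp(\ell^2-\eta u)\}\,du=1+\frac{\ell^2+1}{\eta}.\qedhere
\]
\end{proof}

The next lemma combines this with the previous two sections, and determines $C(G)$ up to an error of $2\sqrt N/\ell$.

\begin{lemma}\label{dichotomy}
If $N$ exceeds a suitable absolute constant, then one of the following holds.
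\begin{enumerate}[(i)]
\item $C(G)\le2\sqrt N/\ell$.
\item $G$ has a normal subgroup $K$ with $G/K\cong\F_q\rtimes H$, where $H\le\Gamma L_1(q)$ is semiregular on $\F_q\setminus\{0\}$, and
$$|H|<C(G)\le|H|+2\sqrt N/\ell.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\eta:=\ell^3/\sqrt N$, and call a maximal subgroup $M$ \emph{exceptional} if $\rho(M)<\eta$. With $T$ as in Lemma \ref{union}, we have
\begin{equation}\label{ordinary}
1+\E(T)\le2\sqrt N/\ell
\end{equation}
for large $N$. If no maximal subgroup is exceptional, then (i) follows from \eqref{max}.

Suppose then that $M$ is exceptional, with core $K$, and put $t:=4\ell^6$. Then $4\rho(M)^2N\le t$. Also $(5+4\log t)\log t=O((\log\ell)^2)$, which is less than $\ell$ for large $N$. So Proposition \ref{frob} applies, and shows that $G/K$ acts on the cosets of $M$ as a primitive Frobenius group, with complement $H:=M/K\ne1$. Write $X/K$ for its kernel, and $q:=|X/K|=|G:M|$. The inequalities in Proposition \ref{frob} give
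$$|H|\ge\sqrt{N/t^3}\qquad\text{and}\qquad q\le\sqrt{tN}.$$
Hence $|H|>240\sqrt q\log q$ for large $N$, and $G/K$ has the structure described in (ii) by Proposition \ref{semilinear}. Furthermore $\Delta(M)=X\setminus K$ and $N=|K|q|H|$, so
\begin{equation}\label{mean}
|H|<\E(\tau_M)=\frac{q|H|}{q-1}\le|H|+1.
\end{equation}

We claim that $\Delta(M')=\Delta(M)$ for every exceptional subgroup $M'$. All of the above applies to $M'$ and its core $K'$. The normal subgroup $K'K/K$ of the primitive group $G/K$ has order at most $t<q$, so it is intransitive, and hence trivial. Thus $K'\le K$, and $K'=K$ by symmetry. By Proposition \ref{semilinear}(i), the Frobenius kernels arising from $M$ and from $M'$ both equal the unique minimal normal subgroup of $G/K$. So $\Delta(M')=X\setminus K$, as claimed.

It follows that $\tau_{M'}=\tau_M$ for all exceptional $M'$, and \eqref{max} yields
$$\E(\tau_M)\le C(G)\le\E(\tau_M)+\E(T).$$
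Together with \eqref{ordinary} and \eqref{mean}, this proves (ii).
\end{proof}

It remains to compare $|H|$ with $\sqrt N$.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\alpha'$ with $0<\alpha'<\alpha$ and $(\alpha')^{-2}<\lfloor\alpha^{-2}\rfloor+1$. Then choose $N_\alpha\ge2$ so that, whenever $N\ge N_\alpha$, Lemma \ref{dichotomy} applies and $2/\ell\le\alpha-\alpha'$. We prove the theorem with
$$k_\alpha=\gamma_\alpha=1,\qquad\beta_\alpha=\min\{1,\alpha^2/2\},\qquad\delta_\alpha=\min\{\alpha^2,N_\alpha^{-1/2}\}.$$
If $|G|<N_\alpha$, then the trivial factor group has properties (i)--(iii), with $k=0$.

So assume that $N=|G|\ge N_\alpha$ and $C(G)>\alpha\sqrt N$. Then case (ii) of Lemma \ref{dichotomy} holds, and $|H|>\alpha'\sqrt N$. Take $\ol G=G/K$ and $V=\F_q$, so that property (i) holds with $k=1$. Since $N=|K|q|H|$, we have
$$|K|\cdot\frac{q-1}{|H|}<\frac N{|H|^2}<(\alpha')^{-2}<\lfloor\alpha^{-2}\rfloor+1.$$
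The left hand side is a product of two positive integers, so it is at most $\alpha^{-2}$. This is \eqref{sharp}. In particular each of the two factors is at most $\alpha^{-2}$, whence
$$|\ol G|\ge\alpha^2|G|\qquad\text{and}\qquad\frac{\alpha^2}2|V|\le\alpha^2(q-1)\le|H|<|V|.$$
Properties (ii) and (iii) follow.
\end{proof}

\end{document}
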